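\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{palatino}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks = true, citecolor = black]{hyperref}

\title[Furstenberg sets for transversal families]{A short proof of the Furstenberg set theorem for transversal families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\Hd}{\dim_{\mathrm{H}}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
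\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\begin{document}

\begin{abstract}
We give a short proof of the Furstenberg set theorem for transversal families of functions, due to Orponen, Py\"or\"al\"a and Yi, and of its discretised version. The only non-elementary input is the $ABC$ sum-product theorem. The Furstenberg set theorem for lines is not used, and is recovered as a special case.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper contains a short proof of the Furstenberg set theorem for curves, which is due to Orponen, Py\"or\"al\"a and Yi \cite{OPY}. The model for their result is the following theorem of Ren and Wang \cite{RW}, which built on work of Orponen and Shmerkin \cite{OS}.

\begin{thm}[Ren--Wang]\label{t:lines}
Let $s \in (0,1]$ and $t \in [0,2]$. Suppose that $F \subset \R^{2}$ meets every line of a non-empty $t$-dimensional family in a set of Hausdorff dimension at least $s$. Then $\Hd F \geq \min\{s + t,\tfrac{3s + t}{2},s + 1\}$.
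\end{thm}

In \cite{OPY}, lines are replaced by graphs which are never close to tangent. For a compact interval $I \subset \R$ and $f \in C^{2}(I)$, write $\|f\| := \max_{I} (|f| + |f'| + |f''|)$, and let $\Gamma_{f}$ be the graph of $f$. Distances and dimensions in $C^{2}(I)$ refer to this norm.

\begin{definition}[Transversal family]
A family $\cF \subset C^{2}(I)$ is \emph{transversal with constant $\mathfrak{T} \geq 1$} if
\begin{displaymath} \|f - g\| \leq \mathfrak{T}\big(|f(x) - g(x)| + |f'(x) - g'(x)|\big), \qquad f,g \in \cF, \ x \in I. \end{displaymath}
\end{definition}

Our goal is the main result of \cite{OPY}:

\begin{thm}[Orponen--Py\"or\"al\"a--Yi]\label{t:main}
Let $s \in (0,1]$ and $t \in [0,2]$, and let $\cF \subset C^{2}(I)$ be a non-empty transversal family with $\Hd \cF \geq t$. If $F \subset \R^{2}$ satisfies $\Hd (F \cap \Gamma_{f}) \geq s$ for every $f \in \cF$, then
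\begin{displaymath} \Hd F \geq \min\left\{s + t,\tfrac{3s + t}{2},s + 1\right\}. \end{displaymath}
\end{thm}

The only earlier proof we know of is the original one. It develops a curvilinear version of each stage of the linear argument: a projection theorem and a Furstenberg estimate for regular families, a high-low lemma, an incidence bound for semi-well spaced families, and a multiscale decomposition joining the two cases. It also invokes the discretised form of Theorem \ref{t:lines}. O'Regan, Wu and Yi \cite{OWY} have since proved a two-ends inequality for transversal families, taking the result of \cite{OPY} as an input.

We use none of these ingredients. The proof rests on a single cited result, \cite[Theorem 1.7]{OS}. The terminology is explained in Section \ref{s:prelim}.

\begin{thm}[$ABC$ theorem]\label{t:ABC}
Let $0 < \beta \leq \alpha < 1$ and $\gamma \in (\alpha - \beta,1]$. There exist $\chi,\Delta_{0} > 0$ such that the following holds for $\Delta \in (0,\Delta_{0}]$. Let $A,B \subset \Delta\Z \cap [0,1]$ and $C \subset \Delta\Z \cap [1,2]$. Assume that $|A| \leq \Delta^{-\alpha}$, that $B$ is a $(\Delta,\beta,\Delta^{-\chi})$-set, and that $C$ is a $(\Delta,\gamma,\Delta^{-\chi})$-set. Then there is $c \in C$ such that
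\begin{displaymath} |\{a + cb : (a,b) \in G\}|_{\Delta} \geq \Delta^{-\chi}|A| \quad \text{for all } G \subset A \times B \text{ with } |G| \geq \Delta^{\chi}|A||B|. \end{displaymath}
\end{thm}

This is a deep theorem, proved with the radial projection estimates of \cite{OSW}. However, it only concerns Cartesian products, and only gives an unspecified gain. It is one of the ingredients of Theorem \ref{t:lines}, so the proof in \cite{OPY} depends on it too. Since affine functions form a transversal family, the argument below also derives Theorem \ref{t:lines} directly from Theorem \ref{t:ABC}.

\subsection{Proof outline and structure of the paper}

We view a discretised counterexample as a random pair $(x,f)$, and record the entropies of the curved $\delta^{a} \times \delta^{a + b}$ \emph{tubelets} around it (Section \ref{s:entropy}). Inside a typical tubelet, and over a short range of scales, the curves are straight and the configuration is nearly a product. Theorem \ref{t:ABC} then gives an infinitesimal inequality (Section \ref{s:local}): if the entropies of position, slope and height grow at rates $\gamma > 0$, $\beta > 0$ and $\alpha < 1$, then $\alpha \geq \beta + \gamma$.

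It remains to integrate this inequality. In Section \ref{s:proof} we build from the entropies a submodular function $K$ of two scales. After fixing an extremal point of $K$, each of the three rates is controlled by a function of one variable. An elementary lemma about three such functions (Section \ref{s:three}) finishes the proof.

Several ideas are borrowed. The entropies of tubelets are a version of the phase space branching functions of Cohen, Pohoata and Zakharov \cite{CPZ}, who also observed their submodularity. Finding product structure inside a tube, in order to apply Theorem \ref{t:ABC}, is the strategy of \cite[Section 4]{OS}. Lemma \ref{l:indep} is a continuous relative of a pigeonholing argument of Hong Wang in \cite[Section 5]{OS}. Linearisation over short ranges of scales appears in \cite{HS,Sh} and in \cite[Section 4]{OPY}. Lemma \ref{l:three} is reminiscent of Mann's theorem on the density of sumsets, and its two cases correspond to the regular and semi-well spaced cases of \cite{RW}. A different passage from regular to general configurations, under an additional ``spread-out'' hypothesis, is given in \cite{CSWZ}. The function $K$, Lemma \ref{l:three}, and their use to integrate the infinitesimal inequality appear to be new.

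\subsection{Discretised version of Theorem \ref{t:main}}

We prove the following statement. For $I = [-2,2]$ it contains \cite[Theorem 1.11]{OPY}, on which the applications in that paper are based.

\begin{thm}\label{t:discrete}
Fix a compact interval $I$, and let $s \in (0,1]$, $t \in [0,2]$, $\mathfrak{T} \geq 1$ and $u < \min\{t,\tfrac{s + t}{2},1\}$. There exist $\epsilon,\delta_{0} > 0$ such that the following holds for $\delta \in 2^{-\N} \cap (0,\delta_{0}]$ and $M \geq 1$.

Let $\cF$ be a $(\delta,t,\delta^{-\epsilon})$-set in the unit ball of $C^{2}(I)$, transversal with constant $\mathfrak{T}$. For each $f \in \cF$, let $\cP(f)$ be a $(\delta,s,\delta^{-\epsilon})$-set of at least $M$ dyadic $\delta$-squares, all meeting $\Gamma_{f}$. Then $\cP := \bigcup_{f \in \cF} \cP(f)$ satisfies $|\cP| \geq \delta^{-u}M$.
\end{thm}

\subsection{From Theorem \ref{t:discrete} to Theorem \ref{t:main}}

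This step is standard; compare \cite{HSY,OPY}. We first recall the discrete Frostman lemma of \cite{FO}. Let $\tau > 0$ and $\delta \in 2^{-\N}$, and let $E \subset \R^{2}$ be bounded with $\cH^{\tau}_{\infty}(E) \geq \kappa > 0$. Then $E$ contains a $(\delta,\tau,O(1/\kappa))$-set $E'$ with $|E'|_{\delta} \gtrsim \kappa\delta^{-\tau}$. Indeed, let $E' \subset E$ be maximal subject to $|E' \cap Q| \leq \lceil (\ell(Q)/\delta)^{\tau} \rceil$ for all dyadic squares $Q$ of side $\ell(Q) \geq \delta$. The maximal squares where equality holds cover $E$, so $\kappa \lesssim \sum \ell(Q)^{\tau} \leq \delta^{\tau}|E'|$. The lemma also applies to subsets of a transversal family, because $f \mapsto (f(x),f'(x))$ embeds the family into $\R^{2}$ in a bi-Lipschitz way.

Theorem \ref{t:main} is trivial for $t = 0$. Otherwise fix $0 < s' < s$, $0 < t' < t$, $0 < u < \min\{t',\tfrac{s' + t'}{2},1\}$ and $0 < d < s' + u$. After passing to a subfamily and dilating vertically, we may assume that $\cF$ lies in the unit ball, and that for some $\kappa > 0$
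\begin{displaymath} \cH^{t'}_{\infty}(\cF) > \kappa \qquad \text{and} \qquad \cH^{s'}_{\infty}(F \cap \Gamma_{f}) > \kappa \quad \text{for all } f \in \cF. \end{displaymath}
Let $k_{0}$ be large, so that in particular $\sum_{k \geq k_{0}} k^{-2} < \kappa$. Cover $F$ by dyadic squares of side at most $2^{-k_{0}}$, and let $\cP_{k}$ consist of the squares of side $2^{-k}$ in the cover. Using subadditivity twice, we find $k \geq k_{0}$ and $\cF' \subset \cF$ with $\cH_{\infty}^{t'}(\cF') \geq k^{-2}$ and $\cH^{s'}_{\infty}(\Gamma_{f} \cap \bigcup \cP_{k}) \geq k^{-2}$ for all $f \in \cF'$.

Put $\delta := 2^{-k}$. The Frostman lemma gives a $(\delta,t',O(k^{2}))$-set of functions $f \in \cF'$, each with a $(\delta,s',O(k^{2}))$-set $\cP(f) \subset \cP_{k}$ of $\gtrsim k^{-2}\delta^{-s'}$ squares meeting $\Gamma_{f}$. If $k_{0}$ is large enough, Theorem \ref{t:discrete} yields $|\cP_{k}| \gtrsim k^{-2}\delta^{-s' - u}$, and so $|\cP_{k}|\delta^{d} \geq 1$. The cover was arbitrary, hence $\Hd F \geq d$. Theorem \ref{t:main} follows on optimising the parameters.

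\section{Preliminaries}\label{s:prelim}

\subsection*{Notation and terminology}

Constants implicit in $\lesssim$ and $O(\cdot)$ may depend on $I$ and $\mathfrak{T}$. We write $z_{+} := \max\{z,0\}$. Dyadic squares are half-open. The cardinality of $P$ is $|P|$, and $|P|_{\delta}$ is the least number of $\delta$-balls covering $P$. A non-empty bounded subset $P$ of a metric space is a \emph{$(\delta,s,\mathbf{C})$-set} if
\begin{displaymath} |P \cap B(z,\rho)|_{\delta} \leq \mathbf{C}\rho^{s}|P|_{\delta} \qquad \text{for all } z \text{ and all } \rho \in [\delta,1]. \end{displaymath}
For a family of squares, this refers to their union. For $P \subset \delta\Z$, we use cardinalities in place of covering numbers.

\subsection{Uniform subsets}

The following form of pigeonholing is well known; see for instance \cite{CPZ}.

\begin{lemma}\label{l:uniform}
Let $(\Omega_{0},\mu_{0})$ be a finite probability space whose points have mass greater than $2^{-\Lambda}$, where $\Lambda \in \N$. Let $V_{1},\ldots,V_{k}$ be functions on $\Omega_{0}$. Then there is $\Omega \subset \Omega_{0}$ with $\mu_{0}(\Omega) \geq \tfrac{1}{2}\Lambda^{-k}$ such that, for each $i$, the masses of the non-empty level sets of $V_{i}|_{\Omega}$ are within a factor $4k\Lambda^{k}$ of each other.
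\end{lemma}

\begin{proof}
There are numbers $m_{i}$ and a set of mass at least $\Lambda^{-k}$ on which $\mu_{0}\{V_{i} = V_{i}(\omega)\} \in (m_{i}/2,m_{i}]$ for all $i$. On this set $V_{i}$ takes at most $2/m_{i}$ values. As long as some $V_{i}$ has a non-empty level set of mass less than $m_{i}/(4k\Lambda^{k})$ in the current set, delete that level set. Each value is deleted at most once, so the total mass deleted is at most $\tfrac{1}{2}\Lambda^{-k}$.
\end{proof}

\subsection{Projections of nearly product sets}

We will use Theorem \ref{t:ABC} in the next form, in which $(\theta,w)$ represents the line with slope $\theta$ and intercept $w$.

\begin{lemma}\label{l:proj}
Let $\beta,\gamma \in (0,1]$ and $0 \leq \alpha < \min\{1,\beta + \gamma\}$. There is $\eta > 0$ such that, for all small $\Delta$, no non-empty sets $B,C \subset \Delta\Z \cap [0,1]$ and $\cL \subset B \times (\Delta\Z \cap [0,1])$ have both of the following properties.
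\begin{itemize}
\item[\textup{(i)}] $B$ is a $(\Delta,\beta,\Delta^{-\eta})$-set and $C$ is a $(\Delta,\gamma,\Delta^{-\eta})$-set.
\item[\textup{(ii)}] For every $\xi \in C$ there is $\cL_{\xi} \subset \cL$ with $|\cL_{\xi}| \geq \Delta^{\eta}|\cL|$ and
\begin{displaymath} |\{w + \xi\theta : (\theta,w) \in \cL_{\xi}\}|_{\Delta} \leq N := \min\{\Delta^{-\alpha},\Delta^{-\eta}|\cL|/|B|\}. \end{displaymath}
\end{itemize}
\end{lemma}

\begin{proof}
Assume (i) and (ii), with $\eta \leq \gamma/4$. In this proof $\lessapprox$ hides factors $\Delta^{-O(\eta/\gamma)}$, and $[z] := \Delta\lfloor z/\Delta \rfloor$.

By Cauchy--Schwarz, $\sum_{\xi,\xi'} |\cL_{\xi} \cap \cL_{\xi'}| \geq \Delta^{2\eta}|C|^{2}|\cL|$. So there is $\xi_{0} \in C$ such that $|\cL_{\xi_{0}} \cap \cL_{\xi}| \geq \tfrac{1}{2}\Delta^{2\eta}|\cL|$ for at least $\tfrac{1}{2}\Delta^{2\eta}|C|$ elements $\xi \in C$. By (i), at most $\Delta^{3\eta}|C|$ of them lie within $\Delta^{4\eta/\gamma}$ of $\xi_{0}$. Hence there is $\lambda = \pm 2^{-k}$, with $1 \lessapprox |\lambda| \leq 1$, such that $\gtrapprox |C|$ of them satisfy $c := (\xi - \xi_{0})/\lambda \in [1,2]$. These numbers $c$ form a set $C' \subset \Delta\Z \cap [1,2]$, which is a $(\Delta,\gamma,\Delta^{-O(\eta/\gamma)})$-set.

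Consider the map
\begin{displaymath} (\theta,w) \mapsto (a,b) := \left( \left[\tfrac{w + \xi_{0}\theta}{2}\right], \left[\tfrac{1 + \lambda\theta}{2}\right] \right). \end{displaymath}
It is $O(1/|\lambda|)$-to-one on $\cL$, and so is $\theta \mapsto b$ on $B$. Let $A'$ be the set of values of $a$ on $\cL_{\xi_{0}}$, and $B'$ the set of values of $b$ on $B$. Then $|A'| \lesssim N$ and $|B'| \gtrapprox |B|$. An interval of length $\rho \geq \Delta$ pulls back under $\theta \mapsto b$ into an interval of length $\lessapprox \rho$, so $B'$ is a $(\Delta,\beta,\Delta^{-O(\eta/\gamma)})$-set.

For $c = (\xi - \xi_{0})/\lambda \in C'$, let $G_{c} \subset A' \times B'$ be the image of $\cL_{\xi_{0}} \cap \cL_{\xi}$. Then $|G_{c}| \gtrapprox |\cL| \gtrapprox N|B|$. This shows both that $|G_{c}| \gtrapprox |A'||B'|$ and that $|A'| \gtrapprox N$. Since $a + cb = \tfrac{1}{2}(w + \xi\theta + c) + O(\Delta)$, we obtain
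\begin{displaymath} |\{a + cb : (a,b) \in G_{c}\}|_{\Delta} \lesssim N \lessapprox |A'|, \qquad c \in C'. \end{displaymath}
Fix $\alpha' \in (\alpha,\min\{1,\beta + \gamma\})$, and put $\beta' := \min\{\beta,\alpha'\}$. If $\eta$ is small enough, we have contradicted Theorem \ref{t:ABC} with exponents $\alpha',\beta',\gamma$.
\end{proof}

\section{The entropy of a counterexample}\label{s:entropy}

From now on, assume that Theorem \ref{t:discrete} fails for some $I,s,t,\mathfrak{T},u$. Then $u > 0$, and there is a sequence of counterexamples with $\delta \to 0$ and $\epsilon \to 0$. We suppress the index of the sequence. Limits in this index, and $o(1)$ terms, are taken along a fixed non-principal ultrafilter, so that every bounded sequence converges. In particular, for some $m \in [0,1]$,
\begin{displaymath} M = \delta^{-m + o(1)} \qquad \text{and} \qquad |\cP| \leq \delta^{-u - m - o(1)}. \end{displaymath}
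We translate the whole configuration so that $\min I = 0$.

\subsection{Tubelets}

Let $\cF_{0}$ be a maximal $\delta$-separated subset of $\cF$. For each $f \in \cF_{0}$, choose one point $(x,f(x))$ in each square of $\cP(f)$. Let $\Omega_{0}$ be the set of the resulting pairs $(x,f)$, and give $(x,f)$ the probability
\begin{displaymath} \mu_{0}(x,f) := (|\cF_{0}||\cP(f)|)^{-1} \gtrsim \delta^{3}. \end{displaymath}
Recall that $\cF$ embeds into $\R^{2}$ in a bi-Lipschitz way, and that its members are $1$-Lipschitz. The hypotheses of Theorem \ref{t:discrete} therefore give, for $a,b \in [0,1]$ and uniformly in $g \in \cF_{0}$ and $x_{0} \in \R$,
\begin{equation}\label{e:mass} \mu_{0}\{\|f - g\| \lesssim \delta^{b}\} \leq \delta^{tb - o(1)}, \qquad \mu_{0}\{f = g, \ |x - x_{0}| \leq \delta^{a}\} \leq \frac{\delta^{sa - o(1)}}{|\cF_{0}|}. \end{equation}
For $a = 1$, the second bound also holds with $m$ in place of $s$.

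Write $[z]_{a} := \delta^{a}\lfloor z/\delta^{a} \rfloor$. For $a,b \geq 0$, define the random variables
\begin{displaymath} X_{a} := [x]_{a} \in I, \qquad T_{a,b} := \big(X_{a},[f'(X_{a})]_{b},[f(X_{a})]_{a + b}\big), \qquad L_{b} := T_{0,b}. \end{displaymath}
We call $T_{a,b}$ a \emph{tubelet}. Thus $L_{b}$ is the curve at resolution $\delta^{b}$, and $T_{1,0}$ is essentially the point $(x,f(x))$ at resolution $\delta$. The \emph{local coordinates} of $(x,f)$ in $T_{a,b}$ are
\begin{displaymath} \xi := \frac{x - X_{a}}{\delta^{a}}, \quad \theta := \frac{f'(X_{a}) - [f'(X_{a})]_{b}}{\delta^{b}}, \quad w := \frac{f(X_{a}) - [f(X_{a})]_{a + b}}{\delta^{a + b}}, \quad y := w + \xi\theta. \end{displaymath}

\subsection{Normalised entropy}

List the countably many finite tuples that can be formed from the variables $X_{a}$, $T_{a,b}$, $[\xi]_{r}$, $[\theta]_{r}$, $[w]_{r}$, $[y]_{r}$ with \emph{rational} $a,b,r \geq 0$. Apply Lemma \ref{l:uniform} to the first $\lfloor \log\log(1/\delta) \rfloor$ of them. Let $\mu$ be the normalised restriction of $\mu_{0}$ to the resulting set $\Omega$. Since $\mu \leq \delta^{-o(1)}\mu_{0}$, the bounds \eqref{e:mass} also hold for $\mu$. For any random variable $V$, define
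\begin{displaymath} \bH(V) := \lim \frac{H_{\mu}(V)}{\log(1/\delta)}, \end{displaymath}
where $H_{\mu}$ is Shannon entropy. As usual, put
\begin{displaymath} \bH(V \mid W) := \bH(V,W) - \bH(W), \qquad \bI(U;V \mid W) := \bH(U \mid W) - \bH(U \mid V,W). \end{displaymath}
These quantities are non-negative and obey the chain rule. We say that $W$ \emph{determines} $V$ if $\bH(V \mid W) = 0$. In that case $\bH(U \mid W) \leq \bH(U \mid V)$ for every $U$.

For a listed tuple $V$, every non-empty level set has $\mu$-mass $\delta^{\bH(V) + o(1)}$. This has the following consequence.
\begin{itemize}
\item[(U)] If $V,W$ are listed tuples, then on every non-empty level set of $W$ in $\Omega$, the variable $V$ takes $\delta^{-\bH(V \mid W) + o(1)}$ values, each with conditional probability $\delta^{\bH(V \mid W) + o(1)}$.
\end{itemize}

\begin{definition}[Precision]
A random variable $V$ has \emph{precision} $(a,b,c)$ if $V(x,f) = V(\tilde{x},\tilde{f})$ implies
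\begin{displaymath} |x - \tilde{x}| \lesssim \delta^{a}, \qquad \|f - \tilde{f}\| \lesssim \delta^{b}, \qquad |f(x) - \tilde{f}(x)| \lesssim \delta^{c}. \end{displaymath}
\end{definition}

The variable $X_{a}$ has precision $(a,0,0)$. By transversality at $X_{a}$ and the mean value theorem, $T_{a,b}$ has precision $(a,b,a + b)$. A tuple has the coordinatewise maximum of the precisions of its entries.

\begin{lemma}\label{l:count}
If $V$ has precision $(a',b',c')$, then $\bH(X_{a} \mid V) \leq (a - a')_{+}$ and
\begin{displaymath} \bH(T_{a,b} \mid V) \leq (a - a')_{+} + (b - b')_{+} + (a + b - c')_{+}. \end{displaymath}
\end{lemma}

\begin{proof}
The value of $X_{a}$ splits a level set of $V$ into $\lesssim \delta^{-(a - a')_{+}}$ parts. Fix a member $(x_{0},f_{0})$ of one part. The values of $[f'(x_{0})]_{b}$ and $[f(x_{0})]_{a + b}$ split this part into $\lesssim \delta^{-(b - b')_{+} - (a + b - c')_{+}}$ pieces. Within one piece, transversality at $x_{0}$ gives $\|f - \tilde{f}\| \lesssim \delta^{b}$, and then $|f(X_{a}) - \tilde{f}(X_{a})| \lesssim \delta^{a + b}$. So $T_{a,b}$ takes $O(1)$ values on each piece.
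\end{proof}

In particular, $T_{a',b'}$ determines $T_{a,b}$, $X_{a}$ and $L_{b}$ whenever $a \leq a'$ and $b \leq b'$. Also, the entropy of any tuple of variables $X_{a},L_{b},T_{a,b}$ is a Lipschitz function of the parameters.

We now express the counter assumption in terms of entropy. Let $\Sigma(a) := \bH(X_{a} \mid f)$.

\begin{lemma}\label{l:global}
For $a,b \in [0,1]$ we have
\begin{equation}\label{e:global} \bH(L_{b}) \geq tb, \qquad \Sigma(a) \geq sa, \qquad \bH(T_{1,0}) \leq u + \Sigma(1). \end{equation}
Moreover $\Sigma(0) = 0$, and for $a \leq a'$,
\begin{equation}\label{e:sigma} 0 \leq \Sigma(a') - \Sigma(a) \leq \bH(X_{a'} \mid T_{a,b}) \leq a' - a. \end{equation}
\end{lemma}

\begin{proof}
Shannon entropy is at least minus the logarithm of the largest mass of a level set, and $H_{\mu}(f) \leq \log |\cF_{0}|$. So \eqref{e:mass} gives $\bH(L_{b}) \geq tb$, $\Sigma(a) \geq sa$ and $\Sigma(1) \geq m$. The square of $\cP$ containing $(x,f(x))$ has precision $(1,0,1)$, so it determines $T_{1,0}$. Hence $\bH(T_{1,0}) \leq u + m \leq u + \Sigma(1)$. Finally, $\Sigma(a') - \Sigma(a) = \bH(X_{a'} \mid X_{a},f)$, and $T_{a,b}$ is a function of $(X_{a},f)$. With Lemma \ref{l:count}, this gives \eqref{e:sigma}.
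\end{proof}

\section{Local estimate}\label{s:local}

Inside $T_{a,b}$, and at relative resolution $\delta^{r}$, we think of $X_{a + r}$ as a position, $L_{b + r}$ as a slope, $T_{a,b + r}$ as a line, and $T_{a + r,b}$ as a point. The quantity
\begin{displaymath} D_{r}(a,b) := \bI(X_{a + r};T_{a,b + r} \mid T_{a,b}) + \bI(L_{b + r};T_{a + r,b} \mid T_{a,b}) \end{displaymath}
measures how far the position is from being independent of the line, and the slope from being independent of the point.

\begin{lemma}\label{l:indep}
For a.e.\ $(a,b) \in [0,1]^{2}$, we have $D_{r}(a,b)/r \to 0$ as $r \to 0$ in $2^{-\N}$.
\end{lemma}

\begin{proof}
The first term of $D_{r}$ equals $h(b) - h(b + r)$, where $h(b) := \bH(X_{a + r} \mid T_{a,b}) \in [0,r]$. So its integral over $b \in [0,1]$ is at most $r^{2}$. Likewise, since $\bH(L_{b + r} \mid T_{a,b}) \in [0,2r]$, the integral of the second term over $a \in [0,1]$ is at most $2r^{2}$. Thus the non-negative series $\sum_{r \in 2^{-\N}} D_{r}/r$ has finite integral.
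\end{proof}

\begin{proposition}\label{p:local}
Let $\beta,\gamma \in (0,1]$ and $0 \leq \alpha < \min\{1,\beta + \gamma\}$. There is $\eta > 0$ such that the following three conditions cannot all hold for any $a > 0$, $b \geq 0$ and rational $r \in (0,a)$.
\begin{itemize}
\item[\textup{(L1)}] $\bH(X_{a + \rho} \mid T_{a,b}) \geq \gamma\rho - \eta r$ and $\bH(L_{b + \rho} \mid T_{a,b}) \geq \beta\rho - \eta r$ for all $\rho \in [0,r]$.
\item[\textup{(L2)}] $\bH(T_{a + r,b} \mid T_{a,b},X_{a + r}) < \alpha r$.
\item[\textup{(L3)}] $D_{r}(a,b) \leq \eta r$.
\end{itemize}
\end{proposition}

\begin{proof}
Assume (L1)--(L3). By continuity we may take $a,b$ rational, at the cost of doubling $\eta$. Write $T := T_{a,b}$ and $\Delta := \delta^{r}$, and let $\xi,\theta,w,y$ be the local coordinates in $T$. Abbreviate $\bar{\xi} := [\xi]_{r}$, and similarly for $\theta,w,y$.

We first straighten the curves. Take two pairs $(x,f)$ and $(\tilde{x},\tilde{f})$ in the same level set of $T$, and put $h := f - \tilde{f}$. Then
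\begin{displaymath} x - \tilde{x} = \delta^{a}(\xi - \tilde{\xi}), \qquad h'(X_{a}) = \delta^{b}(\theta - \tilde{\theta}), \qquad h(X_{a}) = \delta^{a + b}(w - \tilde{w}). \end{displaymath}
Transversality at $X_{a}$, followed by Taylor's formula with $|h''| \leq \|h\| \lesssim \delta^{b}$, gives
\begin{gather*} \delta^{b}|\theta - \tilde{\theta}| \leq \|h\| \lesssim \delta^{b}\big(|\theta - \tilde{\theta}| + \delta^{a}\big), \\ h(x) = \delta^{a + b}\big(y - \tilde{y} + O(|\xi - \tilde{\xi}| + \delta^{a})\big). \end{gather*}
Note that $\delta^{a} \leq \Delta$. These relations and Lemma \ref{l:count} show that, given $T$, the two sides of each of the following correspondences determine each other, where $0 \leq \rho \leq r$:
\begin{equation}\label{e:dictionary} [\xi]_{\rho} \leftrightarrow X_{a + \rho}, \qquad [\theta]_{\rho} \leftrightarrow L_{b + \rho}, \qquad (\bar{\theta},\bar{w}) \leftrightarrow T_{a,b + r}, \qquad (\bar{\xi},\bar{y}) \leftrightarrow T_{a + r,b}. \end{equation}

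Fix a non-empty level set of $T$ in $\Omega$. Let $B$, $C$ and $\cL$ be the sets of values taken on it by $\bar{\theta}$, $\bar{\xi}$ and $(\bar{\theta},\bar{w})$, respectively. For $z \in C$, let $\cL_{z}$ consist of the values of $(\bar{\theta},\bar{w})$ on the part where $\bar{\xi} = z$. We check that these sets satisfy (i) and (ii) of Lemma \ref{l:proj} with $O(\eta)$ in place of $\eta$. This is a contradiction when $\eta$ is small.

Let $\rho \in [0,r]$ be rational, and let $J$ be an interval of length $\delta^{\rho}$. The event $\bar{\theta} \in J$ is covered by $O(1)$ level sets of $[\theta]_{\rho}$. By (U), \eqref{e:dictionary} and (L1),
\begin{displaymath} |B \cap J| \leq \delta^{\bH([\theta]_{\rho} \mid T) - o(1)}|B| \leq \delta^{\beta\rho - \eta r - o(1)}|B|. \end{displaymath}
Using this for a finite $\eta r$-dense set of exponents $\rho$ which contains $0$, we see that $B$ is a $(\Delta,\beta,\Delta^{-3\eta})$-set. In the same way, $C$ is a $(\Delta,\gamma,\Delta^{-3\eta})$-set. This gives (i).

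By \eqref{e:dictionary} and (L3), both $\bI(\bar{\xi};\bar{\theta},\bar{w} \mid T)$ and $\bI(\bar{\theta};\bar{\xi},\bar{y} \mid T)$ are at most $\eta r$. The first bound and (U) give $|\cL_{z}| \geq \Delta^{2\eta}|\cL|$ for all $z \in C$. Next put $\nu := \bH(\bar{y} \mid T,\bar{\xi})$. Since $\bar{y} = \bar{w} + \bar{\xi}\bar{\theta} + O(\Delta)$, property (U) shows that
\begin{displaymath} |\{w' + z\theta' : (\theta',w') \in \cL_{z}\}|_{\Delta} \leq \delta^{-\nu - o(1)}, \qquad z \in C. \end{displaymath}
The right hand side is at most $\Delta^{-\alpha}$, because $\nu < \alpha r$ by (L2). It is also at most $\Delta^{-2\eta}|\cL|/|B|$, by (U) and
\begin{displaymath} \bH(\bar{\theta},\bar{w} \mid T) \geq \bH(\bar{\theta},\bar{y} \mid T,\bar{\xi}) = \nu + \bH(\bar{\theta} \mid T,\bar{\xi},\bar{y}) \geq \nu + \bH(\bar{\theta} \mid T) - \eta r. \end{displaymath}
This gives (ii).
\end{proof}

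\section{A lemma on three functions}\label{s:three}

This section is independent of the rest of the paper. We write $\spt \varphi$ for the (closed) support of the measure $\varphi(x)\,dx$.

\begin{lemma}\label{l:three}
Let $s \in (0,1]$, and let $J = [b_{0},c_{0}]$ have length $\ell > 0$. Let $\varphi,\psi \colon J \to [0,1]$ and $\sigma \colon [0,\ell] \to [0,1]$ be measurable, with $b_{0} \in \spt \varphi$, $c_{0} \in \spt \psi$, and $\int_{0}^{a} \sigma \geq sa$ for all $a \in [0,\ell]$. Assume that for a.e.\ $(b,c) \in J^{2}$ with $b < c$,
\begin{equation}\label{e:three} \varphi(b)\psi(c)\sigma(c - b) > 0 \quad \Longrightarrow \quad \varphi(b) + \psi(c) + \sigma(c - b) \leq 1. \end{equation}
Then $\int_{J} (\varphi + \psi) \leq (1 - s)\ell$.
\end{lemma}

\begin{proof}
Write $U := \spt \varphi$, $V := \spt \psi$ and $S(a) := \int_{0}^{a} \sigma$. For a.e.\ $y$ with $\psi(y) > 0$, we have $\varphi(b) + \sigma(y - b) \leq 1$ for a.e.\ $b < y$. Indeed, this is trivial if one of the two terms vanishes, and follows from \eqref{e:three} otherwise. Such points $y$ are dense in $V$. Integrating and using continuity, we get the first of the following inequalities for $x \leq z \leq y$ in $J$. The second is proved in the same way.
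\begin{align}
\int_{x}^{z} \varphi & \leq (z - x) - S(y - x) + S(y - z) && \text{if } y \in V, \label{e:phi}\\
\int_{z}^{y} \psi & \leq (y - z) - S(y - z) && \text{if } z \in U. \label{e:psi}
\end{align}
Adding them gives
\begin{equation}\label{e:block} \int_{x}^{z} \varphi + \int_{z}^{y} \psi \leq (1 - s)(y - x) \qquad \text{if } z \in U \text{ and } y \in V. \end{equation}

\emph{Case 1: points in both supports.} We claim that $\varphi + \psi \leq 1 - s$ a.e.\ on $U \cap V$. By Lebesgue differentiation, \eqref{e:phi} with $z = y$ gives $\varphi \leq 1 - s$ a.e.\ on $V$, and \eqref{e:psi} gives $\psi \leq 1 - s$ a.e.\ on $U$. It remains to treat the points where $\varphi\psi > 0$. The set $\{\sigma \geq s\}$ has positive measure in every interval $(0,a)$. By Fubini's theorem, there are $a_{k} \downarrow 0$ such that $\sigma(a_{k}) \geq s$, and \eqref{e:three} holds at $(b,b + a_{k})$ for a.e.\ $b \in [b_{0},c_{0} - a_{k}]$. Translation is continuous in $L^{1}$, so $\psi(b + a_{k}) \to \psi(b)$ a.e.\ along a subsequence. Hence $\varphi(b) + \psi(b) + s \leq 1$ for a.e.\ $b$ with $\varphi(b)\psi(b) > 0$.

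\emph{Case 2: points in exactly one support.} For $y \in V$, let $\pi(y) := \max (U \cap [b_{0},y])$, which exists since $b_{0} \in U$. For $z \in \pi(V)$, define
\begin{displaymath} x_{z} := \sup \big(\{b_{0}\} \cup (V \cap [b_{0},z))\big), \qquad y_{z} := \sup \pi^{-1}(z) \in V, \qquad J_{z} := (x_{z},y_{z}]. \end{displaymath}
Then $x_{z} \leq z \leq y_{z}$, the interval $(x_{z},z)$ misses $V$, and $(z,y_{z})$ misses $U$. So \eqref{e:block} says that
\begin{displaymath} \int_{J_{z}} (\varphi + \psi) \leq (1 - s)(y_{z} - x_{z}). \end{displaymath}
If $z < z'$, then $\pi^{-1}(z) \subset V \cap [b_{0},z')$, so $y_{z} \leq x_{z'}$. Thus the intervals $J_{z}$ are disjoint, and only countably many are non-empty. They cover the symmetric difference of $U$ and $V$, except possibly for $b_{0}$. Indeed, a point $y \in V \setminus U$ lies in $J_{\pi(y)}$. A point $x \in U \setminus V$ with $x > b_{0}$ lies in $J_{\pi(y)}$ for $y := \min (V \cap [x,c_{0}])$, which exists since $c_{0} \in V$.

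Outside the intervals $J_{z}$, almost every point therefore belongs to both supports or to neither, and there $\varphi + \psi \leq 1 - s$ a.e. Summing completes the proof.
\end{proof}

\section{Proof of Theorem \ref{t:discrete}}\label{s:proof}

\subsection*{Step 1: A submodular function}

Fix $c \in [0,1]$. The tubelets $T_{a,b}$ with $a + b = c$ form a path between $L_{c}$ and $T_{c,0}$. We measure its length in both directions, using conditional entropy as an asymmetric distance. For subintervals $[a,a']$ and $[b,b']$ of $[0,c]$, let
\begin{align*}
Q_{c}(a,a') & := \sup \sum_{j} \bH(T_{a_{j + 1},c - a_{j + 1}} \mid T_{a_{j},c - a_{j}}) = \sup \sum_{j} \bH(X_{a_{j + 1}} \mid T_{a_{j},c - a_{j}}),\\
P_{c}(b,b') & := \sup \sum_{j} \bH(T_{c - b_{j + 1},b_{j + 1}} \mid T_{c - b_{j},b_{j}}) = \sup \sum_{j} \bH(L_{b_{j + 1}} \mid T_{c - b_{j},b_{j}}).
\end{align*}
The suprema run over partitions $a = a_{0} \leq \dots \leq a_{k} = a'$ and $b = b_{0} \leq \dots \leq b_{k} = b'$. On each line the two sums agree term by term, by Lemma \ref{l:count}. For example, $T_{a_{j + 1},c - a_{j + 1}}$ determines $X_{a_{j + 1}}$, and is determined by the pair $(X_{a_{j + 1}},T_{a_{j},c - a_{j}})$.

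The first expressions increase under refinement of the partition, because $\bH(W \mid U) \leq \bH(V \mid U) + \bH(W \mid V)$. So $Q_{c}$ and $P_{c}$ are additive over adjacent intervals. By Lemma \ref{l:count}, they are at most the length of the interval. The second expressions show that they are non-increasing in $c$. Moreover,
\begin{equation}\label{e:upper} Q_{c}(a,a + r) \leq \bH(X_{a + r} \mid T_{a,b}), \quad P_{c}(b,b + r) \leq \bH(L_{b + r} \mid T_{a,b}) \quad \text{if } a + b + r \leq c. \end{equation}
Indeed, in this case $T_{a_{j},c - a_{j}}$ determines $(T_{a,b},X_{a_{j}})$, so the $j$th term for $Q_{c}$ is at most $\bH(X_{a_{j + 1}} \mid T_{a,b},X_{a_{j}})$. These bounds add up to $\bH(X_{a + r} \mid T_{a,b})$ by the chain rule. The argument for $P_{c}$ is the same.

Since $\bH(V \mid U) - \bH(U \mid V) = \bH(V) - \bH(U)$, the forward and backward sums along any partition differ by the difference of the entropies at the endpoints. We may therefore define, for $0 \leq b \leq c \leq 1$,
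\begin{equation}\label{e:K} K(b,c) := \bH(L_{c}) - P_{c}(b,c) = \bH(T_{c - b,b}) - Q_{c}(0,c - b). \end{equation}

\begin{lemma}\label{l:K}
The function $K$ has the following properties.
\begin{itemize}
\item[\textup{(K1)}] $K(c,c) \geq tc$ for $c \in [0,1]$, and $K(0,1) \leq u$.
\item[\textup{(K2)}] For $b \leq b' \leq c$, the difference $K(b',c) - K(b,c) = P_{c}(b,b')$ lies in $[0,b' - b]$, and is non-increasing in $c$.
\item[\textup{(K3)}] If $a + b = c$ and $0 \leq r \leq 1 - c$, then
\begin{displaymath} K(b,c + r) - K(b,c) \geq \bH(T_{a + r,b} \mid T_{a,b},X_{a + r}) \geq 0. \end{displaymath}
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{e:sigma}, $Q_{1}(0,1) \geq \bH(X_{1} \mid T_{0,1}) \geq \Sigma(1)$. So (K1) follows from \eqref{e:global}. Property (K2) follows from the first formula in \eqref{e:K}. For (K3), use the second formula, together with $Q_{c + r}(0,a) \leq Q_{c}(0,a)$ and \eqref{e:upper}:
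\begin{align*} K(b,c + r) - K(b,c) & \geq \bH(T_{a + r,b}) - \bH(T_{a,b}) - Q_{c + r}(a,a + r)\\
& \geq \bH(T_{a + r,b}) - \bH(T_{a,b},X_{a + r}). \end{align*}
This is the claim, as $T_{a + r,b}$ determines $(T_{a,b},X_{a + r})$.
\end{proof}

\subsection*{Step 2: Choosing an extremal point}

Fix $v$ with $u < v < \min\{t,\tfrac{s + t}{2},1\}$, and put
\begin{displaymath} W(b,c) := K(b,c) - (t - v)b - vc. \end{displaymath}
By (K1), $W \geq 0$ on the diagonal, whereas $W(0,1) \leq u - v < 0$. By (K2), $W$ is continuous in $b$. Let $c_{0}$ be the infimum of those $c$ for which $\min_{b \leq c} W(b,c) \leq u - v$.

This infimum is attained. Indeed, if $c \geq c_{0}$ and $b \leq c$, then $W(\min\{b,c_{0}\},c_{0}) \leq W(b,c) + t(c - c_{0})$, because $K$ is non-decreasing in both variables. Let $b_{0}$ be a minimiser of $W(\cdot,c_{0})$. Then $W(b_{0},c_{0}) \leq u - v$, so $b_{0} < c_{0}$. Writing $J := [b_{0},c_{0}]$, the choices of $b_{0}$ and $c_{0}$ give
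\begin{equation}\label{e:extremal} W(b,c_{0}) \geq W(b_{0},c_{0}) \quad \text{and} \quad W(b_{0},c) \geq W(b_{0},c_{0}), \qquad b,c \in J. \end{equation}

The functions $K(\cdot,c_{0})$, $K(b_{0},\cdot)$ and $\Sigma$ are non-decreasing, and the first and third are $1$-Lipschitz. So the formulae
\begin{displaymath} \varphi(b) := \partial_{b}K(b,c_{0}), \qquad \psi(c) := \big(1 - \partial_{c}K(b_{0},c)\big)_{+}, \qquad \sigma(a) := \Sigma'(a) \end{displaymath}
define, almost everywhere, functions with values in $[0,1]$. The increment of a non-decreasing function is at least the integral of its derivative. Hence \eqref{e:extremal} yields
\begin{equation}\label{e:density} \int_{b_{0}}^{b} \varphi \geq (t - v)(b - b_{0}) \quad \text{and} \quad \int_{c}^{c_{0}} \psi \geq (1 - v)(c_{0} - c), \qquad b,c \in J. \end{equation}
In particular $b_{0} \in \spt \varphi$ and $c_{0} \in \spt \psi$. Also $\int_{0}^{a} \sigma = \Sigma(a) \geq sa$, by Lemma \ref{l:global}.

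\subsection*{Step 3: Applying the local estimate}

We verify \eqref{e:three}. Let $b_{0} < b < c < c_{0}$, and write $a := c - b$. For almost every such pair $(b,c)$, the derivatives defining $\varphi(b)$, $\psi(c)$ and $\sigma(a)$ exist, and the conclusion of Lemma \ref{l:indep} holds at $(a,b)$. Suppose that \eqref{e:three} fails at such a pair. Then $\beta := \varphi(b)$ and $\gamma := \sigma(a)$ are positive, and we may choose $\alpha$ with
\begin{displaymath} \partial_{c}K(b_{0},c) = 1 - \psi(c) < \alpha < \min\{1,\beta + \gamma\}. \end{displaymath}
Let $\eta$ be given by Proposition \ref{p:local}. Take $r \in 2^{-\N}$ sufficiently small, and in particular less than $\min\{a,c_{0} - c\}$. For $\rho \in [0,r]$, we get from \eqref{e:sigma}, \eqref{e:upper} and (K2) that
\begin{align*}
\bH(X_{a + \rho} \mid T_{a,b}) & \geq \Sigma(a + \rho) - \Sigma(a) \geq \gamma\rho - \eta r,\\
\bH(L_{b + \rho} \mid T_{a,b}) & \geq K(b + \rho,c_{0}) - K(b,c_{0}) \geq \beta\rho - \eta r.
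\end{align*}
By (K3), and then the monotonicity in (K2),
\begin{displaymath} \bH(T_{a + r,b} \mid T_{a,b},X_{a + r}) \leq K(b,c + r) - K(b,c) \leq K(b_{0},c + r) - K(b_{0},c) < \alpha r. \end{displaymath}
Finally $D_{r}(a,b) \leq \eta r$. So (L1)--(L3) all hold, contrary to Proposition \ref{p:local}. This proves \eqref{e:three}.

Lemma \ref{l:three} now applies. Combined with \eqref{e:density}, it gives
\begin{displaymath} (t - v) + (1 - v) \leq \frac{1}{c_{0} - b_{0}} \int_{J} (\varphi + \psi) \leq 1 - s. \end{displaymath}
Thus $v \geq \tfrac{s + t}{2}$, which contradicts the choice of $v$. This proves Theorem \ref{t:discrete}, and with it Theorem \ref{t:main}. \qed

\end{document}
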